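\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of the $d$-TST for general sets]{An elementary proof of the $d$-dimensional Analyst's Travelling Salesman Theorem for general sets}
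\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones showed that a square sum of $\beta$-numbers determines, up to a constant, the length of the shortest curve through a planar set. In 2020, Hyde found a $d$-dimensional $\beta$-number suited to arbitrary subsets of $\R^n$. He proved that its square sum is comparable to the least Azzam--Schul square sum of a lower content regular set containing the given one. His proof rests on the parametrization theorem of David and Toro and on the theorems of Azzam--Schul and Azzam--Villa.

We give a short, self-contained proof which needs none of these results and no corona decomposition. They are replaced by an almost monotonicity inequality for a quadratic energy, obtained by expanding a square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Analyst's Travelling Salesman Theorem}
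For $E\subseteq\R^n$ and a dyadic cube $Q$, let $\beta_{E,\infty}(3Q)\ell(Q)$ be the width of the thinnest tube about a line that contains $E\cap 3Q$. Jones \cite{Jon90} (for $n=2$) and Okikiolu \cite{Oki92} proved that the shortest curve containing $E$ has length comparable to
\[
\diam E+\sum_Q\beta_{E,\infty}(3Q)^2\ell(Q).
\]
Schul \cite{Sch07} obtained a version in Hilbert space.

\subsection{Sets of dimension larger than one}
In higher dimensions the corresponding sum can diverge for a Lipschitz graph \cite{Fan90}, so distances to planes have to be averaged. David and Semmes \cite{DS91} did this for Ahlfors regular sets, using $L^p$ averages with $1\le p<p(d)$, where
\[
p(d)=\frac{2d}{d-2}\quad\text{if } d>2,\qquad p(d)=\infty\quad\text{if } d\le2.
\]
Azzam and Schul \cite{AS18} averaged against the Hausdorff content
\[
\cH^d_\infty(Z)=\inf\Big\{\sum_j\diam(U_j)^d: Z\subseteq\bigcup_jU_j\Big\}.
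\]
For a ball $B$ of radius $r_B$ and a $d$-plane $L$, their coefficient is given by
\begin{equation}\label{e:check}
\check\beta^{d,p}_E(B,L)^p=\frac1{r_B^d}\int_0^1\cH^d_\infty(\{x\in E\cap B:\dist(x,L)>tr_B\})\,t^{p-1}\,dt,
\end{equation}
and $\check\beta_E^{d,p}(B)=\inf_L\check\beta^{d,p}_E(B,L)$. It is designed for sets $F$ that are \emph{$(c,d)$-lower content regular}, meaning that
\[
\cH^d_\infty(F\cap B(x,r))\ge cr^d\qquad\text{for all }x\in F\text{ and }r>0.
\]
We add the words \emph{up to scale $R$} if this is required only for $r\le R$.

Let $\cD^F$ be a system of Christ--David cubes for $F$. Each cube $Q$ has a side length $\ell(Q)$ and lies in a ball $B_Q$ of radius $\ell(Q)$; see Lemma \ref{l:cubes}. For $Q_0\in\cD^F$ write
\begin{equation}\label{e:sum}
\check{\mathbf S}_F(Q_0)=\sum_{Q\in\cD^F,\ Q\subseteq Q_0}\check\beta_F^{d,p}(C_0B_Q)^2\ell(Q)^d.
\end{equation}
For lower content regular $F$, Azzam and Schul showed that $\ell(Q_0)^d+\check{\mathbf S}_F(Q_0)$ is comparable to $\cH^d(Q_0)$ plus a sum over the cubes in which $F$ is not bilaterally flat. This was developed further in \cite{AV19,Hyd21}.

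Villa \cite{Vil19} identified surfaces that can take the place of curves. A set $\Sigma$ is a \emph{topologically stable $d$-surface} if there are $r_0,\alpha_0,\delta_0,\eta_0>0$ such that
\[
\cH^d\big(\varphi_1(\Sigma)\cap B(x,(1-\eta_0)r)\big)\ge\delta_0r^d
\]
for all $x\in\Sigma$, $0<r<r_0$ and all families of Lipschitz maps $(\varphi_t)_{0\le t\le1}$, continuous in $t$, which start at the identity, map $B(x,r)$ into itself, fix its complement, and keep $\Sigma$ within $\alpha_0r$ of itself. We quote his result in the form of \cite[Theorem 1.9]{Hyd20}. It is used only for Corollary \ref{c:TST}.

\begin{thm}[Villa]\label{t:Villa}
Let $1\le d<n$, $C_0>1$ and $1\le p<p(d)$. Let $F\subseteq\R^n$ be closed and $(c,d)$-lower content regular, and let $Q_0\in\cD^F$ satisfy $\check{\mathbf S}_F(Q_0)<\infty$. Then $Q_0$ lies in a topologically stable $d$-surface $\Sigma$ with $\cH^d(\Sigma)\sim\diam(Q_0)^d+\check{\mathbf S}_F(Q_0)$.
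\end{thm}

\subsection{Main results}
The numbers \eqref{e:check} vanish for every set of zero content. To treat all sets, Hyde \cite{Hyd20} restricted the admissible covers. Fix constants
\begin{equation}\label{e:consts}
0<c_1\le200^{-d},\qquad c_2\ge18^d.
\end{equation}
The values chosen in \cite[Remark 2.8]{Hyd20} lie in this range.

\begin{defn}[Hyde]
Let $B$ be a ball centred on $E\subseteq\R^n$. A cover $\mathscr B$ of $E\cap B$ by balls of bounded radii is \emph{good} if, whenever $x\in E\cap B$ and $0<s<r_B$, the family $\mathscr B(x,s)$ of its members that meet $E\cap B\cap B(x,s)$ satisfies
\begin{equation}\label{e:good}
\sum_{B'\in\mathscr B(x,s)}r_{B'}^d\ge c_1s^d
\qquad\text{and}\qquad
\sum_{B'\in\mathscr B(x,s),\ r_{B'}\le s}r_{B'}^d\le c_2s^d.
\end{equation}
For $Z\subseteq E\cap B$ put
\[
\cH^{d,E}_{B,\infty}(Z)=\inf\Big\{\sum_{B'\in\mathscr B,\ B'\cap Z\ne\emptyset}r_{B'}^d:\mathscr B\text{ is a good cover of }E\cap B\Big\}.
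\]
Replacing $\cH^d_\infty$ by $\cH^{d,E}_{B,\infty}$ in \eqref{e:check} defines $\beta_E^{d,p}(B,L)$ and $\beta_E^{d,p}(B)$. The sum \eqref{e:sum} formed with these numbers and the cubes of $E$ is denoted $\mathbf S_E(Q_0)$.
\end{defn}

Our purpose is to reprove the two main results of Hyde, \cite[Theorems 1.12 and 1.14]{Hyd20}. In both, $1\le d<n$, $C_0>1$ and $1\le p<p(d)$.

\begin{thm}\label{t:A}
Let $E\subseteq F\subseteq\R^n$. Let $Q_0^E\in\cD^E$ and $Q_0^F\in\cD^F$ satisfy $Q_0^E\subseteq Q_0^F$ and $\ell(Q_0^E)\le\ell(Q_0^F)$. If, for some $c>0$, the set $F$ is $(c,d)$-lower content regular up to scale $\ell(Q_0^F)$, then
\begin{equation}\label{e:A}
\diam(Q_0^E)^d+\mathbf S_E(Q_0^E)\lesssim_{C_0,c,n,p}\diam(Q_0^F)^d+\check{\mathbf S}_F(Q_0^F).
\end{equation}
\end{thm}

\begin{thm}\label{t:B}
Let $E\subseteq\R^n$, and let $Q_0^E\in\cD^E$ satisfy $\diam(Q_0^E)\ge\lambda\ell(Q_0^E)$ with $\lambda>0$. There is a closed $(c_1,d)$-lower content regular set $F\supseteq Q_0^E$ such that
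\begin{equation}\label{e:B}
\diam(Q_0^F)^d+\check{\mathbf S}_F(Q_0^F)\lesssim_{C_0,c_1,n,p,\lambda}\diam(Q_0^E)^d+\mathbf S_E(Q_0^E)
\end{equation}
for every system $\cD^F$ and every $Q_0^F\in\cD^F$ with $\ell(Q_0^F)\le1000\,\ell(Q_0^E)$.
\end{thm}

\begin{rem}
In \cite{Hyd20} the cubes $Q_0^E$ and $Q_0^F$ share their centre and side length, and the inclusion $Q_0^E\subseteq Q_0^F$ is part of the set-up \cite[Remark 1.13]{Hyd20}. The statements above are slightly more general. In particular, Theorem \ref{t:A} does not need the assumption $c\ge c_1$.
\end{rem}

As in \cite[Theorem 1.17]{Hyd20}, Villa's theorem turns these results into a statement about surfaces. We record it with the hypotheses inherited from Theorems \ref{t:A} and \ref{t:B}.

\begin{cor}\label{c:TST}
If $Q_0^E$ is as in Theorem \ref{t:B} and $\mathbf S_E(Q_0^E)<\infty$, then $Q_0^E$ lies in a topologically stable $d$-surface $\Sigma$ with $\cH^d(\Sigma)\sim\diam(Q_0^E)^d+\mathbf S_E(Q_0^E)$.
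\end{cor}

\begin{proof}
Take $F$ from Theorem \ref{t:B} and build $\cD^F$ from nets containing the centre of $Q_0^E$. By Lemma \ref{l:cubes}, the cube $Q_0^F$ with that centre and side length $1000\,\ell(Q_0^E)$ contains $Q_0^E$. Apply Theorem \ref{t:Villa} to $Q_0^F$ and use \eqref{e:A} and \eqref{e:B}.
\end{proof}

\subsection{The method and its relation to earlier work}
The proofs in \cite{Hyd20} split the cubes into stopping time regions and build a bi-Lipschitz surface for each region by the theorem of David and Toro \cite{DT12}. They also invoke the main results of \cite{AS18} and \cite{AV19}. Apart from the cubes, which occur in the statements, we use only the $5r$-covering theorem and Brouwer's fixed point theorem.

Both theorems come from one estimate, Theorem \ref{t:pack}: the square sum controls the measure of a set, and the cubes in which the set is not flat or has a hole. For lower content regular sets this is a form of \cite[Theorem II]{AS18}. That theorem, like the related measure bounds in \cite{NV17,ENV16,Mis18}, was proved by constructing approximating surfaces and estimating their area. We prove it, for all sets, by following the energy of a discrete measure from small scales to large ones. This argument is the main contribution of the paper.

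Several ingredients are borrowed.
\begin{itemize}
\item The vector field squared in Lemma \ref{l:mono} is Brakke's smoothed first variation \cite{Bra78}, which is applied to point clouds in \cite{BLM17}. Changes of density across scales are related to flatness in \cite{CGLT16}.
\item Measures $\sum r_i^d\delta_{x_i}$ and upward induction on scales appear in \cite{NV17,Mis18}. The comparison of two planes in Lemma \ref{l:height} is a variant of an argument used there and in \cite{DS91}.
\item Good covers of Vitali type, the addition of flat discs, the transfer of $\beta$-numbers between nearby sets, and the computation in Lemma \ref{l:sum} all have counterparts in \cite{Hyd20}, the last two going back at least to \cite{AS18}.
\item Lemma \ref{l:reg} uses a crude form of Reifenberg's iteration \cite{Rei60}, in which only continuity matters.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

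\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Unless we say otherwise, $C$ may depend on $n$, $p$, $C_0$ and on $c$ or $c_1$. Balls are closed. The ball $B$ has centre $x_B$ and radius $r_B>0$, and $\Lambda B=B(x_B,\Lambda r_B)$. Since $\{B\}$ is a good cover of $E\cap B$, we have $\beta_E^{d,p}\le1$. Also $\check\beta_E^{d,p}\lesssim1$.

A \emph{plane} is an affine $d$-plane, and a \emph{disc} is the intersection of a plane with a ball centred on it. If balls of radii $s_j$ cover a disc of radius $s$, then $\sum s_j^d\ge s^d$, by comparing $d$-dimensional volumes. In particular, the disc has content at least $s^d$. If $x$ lies in a disc $D$ of radius at least $s/2$, then $D\cap B(x,s)$ contains a disc of radius $s/2$.

We use the $5r$-covering theorem in the following form (see \cite[Theorem 2.1]{Mat95} and its proof). A family of balls of bounded radii has a countable disjoint subfamily $\{B_i\}$ such that each member of the family lies in some $5B_i$.

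\subsection{Christ--David cubes}
Set $\rho=1/1000$, $c_0=1/500$ and $\ell_k=5\rho^k$.

\begin{lem}[\cite{Dav88,Chr90,HM12}]\label{l:cubes}
Let $X_k$, $k\in\Z$, be nested maximal $\rho^k$-separated subsets of $E\subseteq\R^n$. There are partitions $\cD^E_k$ of $E$, each refining the previous one, and bijections $Q\mapsto x_Q$ from $\cD_k^E$ to $X_k$ such that
\[
E\cap c_0B_Q\subseteq Q\subseteq B_Q,\qquad\text{where }\ell(Q)=\ell_k\text{ and }B_Q=B(x_Q,\ell_k).
\]
\end{lem}

Cubes are labelled by their generation $k$, and sums over $Q\subseteq Q_0$ run over $Q_0$ and its descendants. By separation, only $O_{n,\Lambda}(1)$ cubes of generation $k$ meet a given ball of radius $\Lambda\ell_k$. We use this without comment.

Until the end of Section \ref{s:pack} we fix a set $E$ and a cube $Q_0$, which after scaling has generation $0$. We write $\cD_k$ for its descendants of generation $k\ge0$, and $\cD=\bigcup_{k\ge0}\cD_k$. The letter $J$ stands for either of the following quantities:
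\begin{enumerate}
\item[(H)] $J=\ell_0^d+\mathbf S_E(Q_0)$, where $E$ is arbitrary;
\item[(AS)] $J=\ell_0^d+\check{\mathbf S}_E(Q_0)$, where $E$ is $(c,d)$-lower content regular up to scale $\ell_0$.
\end{enumerate}
In both cases $J\ge1$, and we may assume $J<\infty$.

\subsection{A content for families of balls}
For a family $\cF$ of balls, let $\cC(\cF)$ be the infimum of $\sum_ir_{V_i}^d$ over countable families of balls $V_i$ such that each member of $\cF$ lies in a single $V_i$. Call $\cF$ \emph{$M$-packed} if
\[
\sum_{B\in\cF,\ B\subseteq V}r_B^d\le Mr_V^d\qquad\text{for every ball }V,
\]
where repeated balls are counted with multiplicity. For example, disjoint balls centred on a plane are $1$-packed. Clearly
\begin{equation}\label{e:C}
\cH^d_\infty\Big(\bigcup\cF\Big)\le2^d\,\cC(\cF),\qquad\text{and}\qquad\sum_{B\in\cF}r_B^d\le M\,\cC(\cF)\ \text{ if $\cF$ is $M$-packed}.
\end{equation}

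\begin{lem}\label{l:cover}
Let $a>0$, and suppose that the sets $U_j$ satisfy
\[
\sum_{j:\,U_j\cap B\ne\emptyset}\diam(U_j)^d\ge ar_B^d\qquad\text{for every }B\in\cF.
\]
Then $\cC(\cF)\le(3^d+10^d/a)\sum_j\diam(U_j)^d$.
\end{lem}

\begin{proof}
We may assume the last sum is finite, so that the radii in $\cF$ are bounded. For each $U_j$ of positive diameter, take a ball of radius $3\diam U_j$ centred on $U_j$. It contains every $B\in\cF$ that meets $U_j$ and has $r_B\le\diam U_j$. For each remaining $B\in\cF$, all the $U_j$ that meet $B$ lie in $2B$. Choose remaining balls $B_i$ such that the $2B_i$ are disjoint and every remaining ball lies in some $10B_i$. No $U_j$ meets two of the $B_i$, so $a\sum_ir_{B_i}^d\le\sum_j\diam(U_j)^d$.
\end{proof}

\subsection{Preliminaries on \texorpdfstring{$\beta$}{beta}-numbers}
Fix $\Lambda\ge1$; constants in this subsection may depend on it. For $Q\in\cD$ and a plane $L$, let $\cF_t(Q,L)$ be the family of all balls $B\subseteq\Lambda B_Q$ centred on $E$ with $\dist(B,L)>t$. Define $\gamma(Q,L)\ge0$ by
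\[
\gamma(Q,L)^p=\frac1{\ell(Q)^{d+p}}\int_0^{2\Lambda\ell(Q)}\cC(\cF_t(Q,L))\,t^{p-1}\,dt.
\]
The next lemma contains all that we need to know about $J$.

\begin{lem}\label{l:planes}
There are planes $L_Q$, $Q\in\cD$, such that $L_Q$ meets $B_Q$ and the numbers $\gamma_Q=\gamma(Q,L_Q)$ satisfy $\sum_{Q\in\cD}\gamma_Q^2\ell(Q)^d\lesssim J$.
\end{lem}

\begin{proof}
We always have $\gamma(Q,L)\lesssim1$. If $L$ misses $B_Q$, then $\frac12B_Q\in\cF_t(Q,L)$ for $t<\ell(Q)/2$, and so $\gamma(Q,L)\gtrsim1$. It therefore suffices to bound $\sum_Q\inf_L\gamma(Q,L)^2\ell(Q)^d$, with the infimum over all planes.

Fix $m$ with $2\Lambda\rho^m\le\min(1,C_0-1)$. The generations below $m$ contribute $O(1)$. For any other $Q$, let $\hat Q$ be its $m$th ancestor and $\hat B=C_0B_{\hat Q}$. Then $\Lambda B_Q\subseteq\hat B$ and $2\Lambda\ell(Q)\le\ell(\hat Q)$. Put $E_t=\{x\in E\cap\hat B:\dist(x,L)>t\}$, so that $E\cap B\subseteq E_t$ for each $B\in\cF_t(Q,L)$.

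In case (H), the first inequality in \eqref{e:good} lets us apply Lemma \ref{l:cover} to those balls of a good cover of $E\cap\hat B$ that meet $E_t$. This gives $\cC(\cF_t(Q,L))\lesssim\cH^{d,E}_{\hat B,\infty}(E_t)$. In case (AS), lower regularity lets us apply it to any cover of $E_t$, which gives $\cC(\cF_t(Q,L))\lesssim\cH^d_\infty(E_t)$. Integrating in $t$ bounds $\gamma(Q,L)$ by a multiple of $\beta_E^{d,p}(\hat B,L)$ or $\check\beta_E^{d,p}(\hat B,L)$ respectively. Each $\hat Q$ arises from boundedly many $Q$, and the lemma follows.
\end{proof}

\begin{lem}\label{l:packed}
Let $Q\in\cD$ and $0<\eta<1$, and let $\cF$ be an $M$-packed family of balls centred on $E$ and contained in $\Lambda B_Q$. Then
\begin{align}
\sum_{B\in\cF}r_B^d\dist(B,L_Q)^p&\le pM\gamma_Q^p\,\ell(Q)^{d+p},\label{e:Lp}\\
\sum_{B\in\cF}r_B^d\dist(x_B,L_Q)&\le\eta\sum_{B\in\cF}r_B^{d+1}+C_\eta M\gamma_Q\,\ell(Q)^{d+1}.\label{e:L1}
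\end{align}
In particular, if $z\in E$ and $B(z,\ell(Q))\subseteq\Lambda B_Q$, then
\begin{equation}\label{e:Linf}
\dist(z,L_Q)\le(\eta+C_\eta\gamma_Q)\,\ell(Q).
\end{equation}
\end{lem}

\begin{proof}
Since $L_Q$ meets $B_Q$, the distances involved are at most $2\Lambda\ell(Q)$. Apply \eqref{e:C} to $\{B\in\cF:\dist(B,L_Q)>t\}$ and integrate against $pt^{p-1}\,dt$ to get \eqref{e:Lp}.

The balls $\eta B$, $B\in\cF$, are also $M$-packed, because $\eta B\subseteq V$ implies $B\subseteq\eta^{-1}V$. Moreover $\dist(x_B,L_Q)\le\eta r_B+\dist(\eta B,L_Q)$ and $\sum r_B^d\le M(\Lambda\ell(Q))^d$. So \eqref{e:L1} follows from H\"older's inequality and \eqref{e:Lp} for the balls $\eta B$. The case of a single ball is \eqref{e:Linf}.
\end{proof}

The hypothesis $p<p(d)$ enters only through the following lemma.

\begin{lem}\label{l:sum}
For a countable family $\cW$ of balls and $Q\in\cD$, define $w(Q)\ge0$ by
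\[
w(Q)^p=\min\Big\{1,\sum_{W\in\cW,\ W\subseteq3\Lambda B_Q}\Big(\frac{r_W}{\ell(Q)}\Big)^{d+p}\Big\}.
\]
Then $\sum_{Q\in\cD}w(Q)^2\ell(Q)^d\lesssim\sum_{W\in\cW}r_W^d$.
\end{lem}

\begin{proof}
Let $q=\min(1,2/p)$ and $\delta=q(d+p)-d$. Then $\delta>0$, as $p<p(d)$. Since $w(Q)\le1$ and $q\le1$,
\[
w(Q)^2\ell(Q)^d\le w(Q)^{pq}\ell(Q)^d\le\sum_{W\subseteq3\Lambda B_Q}r_W^d\Big(\frac{r_W}{\ell(Q)}\Big)^{\delta}.
\]
A given $W$ occurs for boundedly many $Q$ in each generation, and only when $\ell(Q)\ge r_W/(3\Lambda)$. Now sum the geometric series.
\end{proof}

\section{Packing the bad cubes}\label{s:pack}

From now on $A=10^6$. Let $0<\eta<1$.

\begin{defn}
A plane $L$ \emph{fits} $Q\in\cD$ if $\dist(z,L)\le\eta\ell(Q)$ for all $z\in Q_0\cap AB_Q$. We say that $Q$ is \emph{bad}, and write $Q\in\Bad$, if one of the following holds.
\begin{enumerate}
\item No plane fits $Q$.
\item $Q$ \emph{has a hole}: some plane that fits $Q$ contains a point $y\in\frac A2B_Q$ with $\dist(y,Q_0)>\ell(Q)$.
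\end{enumerate}
\end{defn}

\begin{thm}\label{t:pack}
There is $\eta=\eta(n)$ such that, in both cases \textup{(H)} and \textup{(AS)},
\[
\cH^d(Q_0)+\sum_{Q\in\Bad}\ell(Q)^d\lesssim J.
\]
\end{thm}

We build a measure on $Q_0$ from small scales to large, adding atoms where its density is low and deleting atoms where it is high. Each new atom and each hole lowers a certain energy by a definite amount. The energy ends up bounded below, and it can rise only through lack of flatness.

We take $L_Q$ and $\gamma_Q$ from Lemma \ref{l:planes} with $\Lambda=2A$. In the rest of this section, $C$ and the constants in $\lesssim$ depend only on $n$, while $C_\eta$ may depend on $\eta$ and on all the fixed parameters.

\subsection{An almost monotone energy}
Let $\phi$ be a smooth radial function on $\R^n$ which is strictly decreasing in $|x|$ for $|x|\le\frac12$ and vanishes for $|x|\ge\frac12$. Let $\Psi=\phi*\phi$. If $\psi$ is smooth and even on $\R$, then so is $\psi'(s)/s$. Hence there are continuous radial functions $K$ and $K_1$, vanishing for $|w|\ge1$, such that
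\[
\nabla\Psi(w)=-K(w)w,\qquad\nabla K(w)=-K_1(w)w.
\]
The function $K$ is positive for $|w|<1$. Indeed $K(0)=\int(\partial_1\phi)^2$, and for $0<s<1$, reflection in $\{x_1=0\}$ gives
\[
sK(se_1)=\int_{x_1>0}|\partial_1\phi(x)|\big(\phi(x-se_1)-\phi(x+se_1)\big)\,dx>0.
\]
Normalise $\phi$ so that $\max K=1$. For a finitely supported positive measure $\mu$, define the potential and the energy at scale $\ell_k$ by
\[
G_k\mu(y)=\frac1{\ell_k^d}\int K\Big(\frac{y-z}{\ell_k}\Big)\,d\mu(z),\qquad I_k(\mu)=\int G_k\mu\,d\mu.
\]

\begin{lem}\label{l:mono}
To each atom $y$ of $\mu$ assign any orthogonal projection $\Pi_y$ of rank $d$, and let $\Pi_y^\perp=\mathrm{Id}-\Pi_y$. Then
\begin{equation}\label{e:mono}
I_{k-1}(\mu)-I_k(\mu)\le\frac C{\ell_k^{d+2}}\iint_{|y-z|\le\ell_{k-1}}|\Pi_y^\perp(y-z)|^2\,d\mu(y)\,d\mu(z).
\end{equation}
\end{lem}

\begin{proof}
Write $w=y-z$; double integrals are with respect to $d\mu(y)\,d\mu(z)$. Differentiating $\Psi(y-z)=\int\phi(x-y)\phi(x-z)\,dx$ in $y_i$ and $z_j$ gives
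\[
\int\partial_i\phi(x-y)\,\partial_j\phi(x-z)\,dx=-\partial_i\partial_j\Psi(w)=K(w)\delta_{ij}-K_1(w)w_iw_j.
\]
Expanding a square, we obtain
\begin{align*}
0&\le\int\Big|\int\Pi_y\nabla\phi(x-y)\,d\mu(y)\Big|^2dx\\
&=\iint\big(K(w)\tr(\Pi_y\Pi_z)-K_1(w)\,\Pi_yw\cdot\Pi_zw\big).
\end{align*}
Now $K\ge0$, $\tr(\Pi_y\Pi_z)\le d$, and
\[
\Pi_yw\cdot\Pi_zw=|w|^2-|\Pi_y^\perp w|^2-|\Pi_z^\perp w|^2+\Pi_y^\perp w\cdot\Pi_z^\perp w.
\]
Since $K_1$ is bounded, symmetry in $y$ and $z$ yields
\[
-\iint\big(d\,K(w)+w\cdot\nabla K(w)\big)\le C\iint_{|w|\le1}|\Pi_y^\perp w|^2.
\]
Applied to the image of $\mu$ under $y\mapsto y/r$, this says that
\[
\frac{\partial}{\partial r}\Big(r^{-d}\iint K(w/r)\Big)\le Cr^{-d-3}\iint_{|w|\le r}|\Pi_y^\perp w|^2.
\]
Integrate over $\ell_k\le r\le\ell_{k-1}$.
\end{proof}

\subsection{Constructing the measures}
For a finite set $S\subseteq\cD$ let
\[
\mu_S=\sum_{R\in S}\ell(R)^d\delta_{x_R},\qquad|S|=\sum_{R\in S}\ell(R)^d.
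\]
Fix $N\ge1$ and put $S_{N+1}=\emptyset$. For $k=N,N-1,\dots,0$ in turn, let $S_k$ minimise
\begin{equation}\label{e:min}
I_k(\mu_S)-4|S|+|S\cap\cD_k|
\end{equation}
over the finitely many sets $S\subseteq S_{k+1}\cup\cD_k$. Write $\mu_k=\mu_{S_k}$, and let
\[
T=\sum_{k=0}^N|S_k\cap\cD_k|=\Big|\bigcup_{k=0}^NS_k\Big|
\]
be the total mass that is ever added. No constant below depends on $N$.

\begin{lem}\label{l:measures}
For $0\le k\le N$ the following hold.
\begin{enumerate}
\item $\mu_k(B_Q)\ge\ell_k^d$ for every $Q\in\cD_k$.
\item $\mu_k(B(y,2\ell_{k-1}))\lesssim\ell_k^d$ for every $y\in\R^n$.
\item $|\{R\in S_k:x_R\in B(y,r),\ \ell(R)\le r\}|\lesssim r^d$ for every $y\in\R^n$ and $0<r\le\ell_k$.
\end{enumerate}
Moreover,
\begin{equation}\label{e:T}
T\le C+\sum_{k=1}^N\big(I_{k-1}(\mu_k)-I_k(\mu_k)\big).
\end{equation}
\end{lem}

\begin{proof}
(1) This is clear if $Q\in S_k$. Otherwise, adding $Q$ to $S_k$ changes \eqref{e:min} by $(2G_k\mu_k(x_Q)+K(0)-3)\ell_k^d$, which must be nonnegative. Hence $1\le G_k\mu_k(x_Q)\le\ell_k^{-d}\mu_k(B_Q)$.

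(2) Let $R\in S_k$ and $m=\ell(R)^d$. Deleting $R$ lowers $I_k$ by
\[
2m\,G_k\mu_k(x_R)-m^2\ell_k^{-d}K(0)\ge m\,G_k\mu_k(x_R),
\]
and raises the rest of \eqref{e:min} by at most $4m$. Thus $G_k\mu_k\le4$ at every atom of $\mu_k$. As $K(w)\gtrsim1$ for $|w|\le\frac12$, every ball of radius $\ell_k/4$ has measure $\lesssim\ell_k^d$, and (2) follows.

(3) Take $j\ge k$ with $\ell_j\le r<\ell_{j-1}$. If $j>N$, no cube is counted. Otherwise all the cubes counted belong to $S_j$, and we apply (2) to $\mu_j$.

Finally, put $\mathcal E_k=I_k(\mu_k)-4|S_k|$, so that $\mathcal E_{N+1}=0$. Comparing $S_k$ with the competitor $S_{k+1}$ gives
\[
|S_k\cap\cD_k|\le\mathcal E_{k+1}-\mathcal E_k+I_k(\mu_{k+1})-I_{k+1}(\mu_{k+1}).
\]
Sum over $k$, and note that $-\mathcal E_0\le4|S_0|\lesssim1$ by (2).
\end{proof}

\subsection{Distances to the planes}
For $z\in Q_0$ and $0\le k\le N+1$ set
\[
h_k(z)=\max\{\dist(z,L_Q):Q\in\cD_k,\ z\in AB_Q\},\qquad H_k=\frac1{\ell_k^2}\int h_k^2\,d\mu_k.
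\]

\begin{lem}\label{l:height}
We have $\sum_{k=0}^NH_k\le C\eta^2T+C_\eta J$.
\end{lem}

\begin{proof}
For $k\le N$ and $P\in\cD_k$, let $S(P)=\{R\in S_k:x_R\in B_P\}$ and
\[
\alpha_P=\sum_{R\in S(P)}\Big(\frac{\ell(R)}{\ell_k}\Big)^{d+1},\qquad
\bar\gamma_P=\max\{\gamma_Q:Q\in\cD_k\cup\cD_{k+1},\ AB_Q\cap P\ne\emptyset\}.
\]
Lemma \ref{l:planes} gives $\sum_P\bar\gamma_P^2\ell(P)^d\le C_\eta J$. By Lemma \ref{l:measures}(2) we have $\alpha_P\lesssim1$, and so
\begin{equation}\label{e:alpha}
\sum_P\alpha_P^2\ell(P)^d\lesssim\sum_{k=0}^N\sum_{R\in S_k}\ell(R)^d\,\frac{\ell(R)}{\ell_k}\lesssim T.
\end{equation}

\medskip\noindent\textbf{Claim.} If $R\in S_k$ and $z=x_R\in P\in\cD_k$, then
\[
h_k(z)\le\mathbf 1_{\{R\in S_{k+1}\}}\,h_{k+1}(z)+(C\eta\alpha_P+C_\eta\bar\gamma_P)\,\ell_k.
\]

Granting this, we square, sum over $R\in S_k$ with weights $\ell(R)^d\ell_k^{-2}$, and use $\mu_k(B_P)\lesssim\ell_k^d$ to obtain
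\[
H_k\le2\rho^2H_{k+1}+\sum_{P\in\cD_k}(C\eta^2\alpha_P^2+C_\eta\bar\gamma_P^2)\,\ell_k^d.
\]
Since $H_{N+1}=0$ and $2\rho^2<\frac12$, summing over $k$ and using \eqref{e:alpha} proves the lemma.

To prove the claim, write $\ell=\ell_k$. Choose $Q\in\cD_k$ attaining the maximum in $h_k(z)$, and let $L=L_Q$. Let $\tau=\tau(n)\in(0,\frac12)$ be a small constant, fixed below. If some cube in $S(P)$ has side length greater than $\tau\ell$, then $\alpha_P\ge\tau^{d+1}$ and the claim follows from \eqref{e:Linf}.

Assume then that all cubes in $S(P)$ have side length at most $\tau\ell$. In particular $R\in S_{k+1}$. Let $\nu$ be the restriction of $\mu_k$ to $B_P$. By Lemma \ref{l:measures},
\begin{equation}\label{e:nu}
\nu(B_P)\ge\ell^d,\qquad\nu(B(y,\tau\ell))\le C(\tau\ell)^d\quad\text{for all }y,
\end{equation}
with $C$ independent of $\tau$. Let $Q'\in\cD_{k+1}$ contain $z$, let $L'=L_{Q'}$, and put $\Delta(y)=\dist(y,L)+\dist(y,L')$. The balls $B_{R'}$, $R'\in S(P)$, are $C$-packed by Lemma \ref{l:measures}(2) and (3), and they lie in both $2AB_Q$ and $2AB_{Q'}$. So \eqref{e:L1} gives
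\begin{equation}\label{e:Delta}
\int\Delta\,d\nu\le(2\eta\alpha_P+C_\eta\bar\gamma_P)\,\ell^{d+1}.
\end{equation}
Let $\pi$ be the orthogonal projection onto $L'$ and $\delta=\dist(\pi z,L)$. Then $h_k(z)\le h_{k+1}(z)+\delta$ and $\delta\le\Delta(z)\le2A\ell$. By \eqref{e:Delta}, it remains to show that $\delta\ell^d\lesssim\int\Delta\,d\nu$. We may assume $\delta>0$.

Take a $1$-Lipschitz affine function $g:\R^n\to\R$ with $g=0$ on $L$ and $g(\pi z)=\delta$, and let $f=g\circ\pi$. Then $f(z)=\delta$, $|f|\le\Delta$, and $\nabla f$ is parallel to $L'$. Consider
\[
Z=\{y\in B_P:\Delta(y)\le\tau\delta\}.
\]
If $Z$ is nonempty, then $f$ varies by at least $\delta/2$ on $B_P$, so $|\nabla f|\ge\delta/(4\ell)$. For $y\in Z$, the point $\pi y$ is therefore within $4\tau\ell$ of the $(d-1)$-plane $L'\cap\{f=0\}$, and $|y-\pi y|\le2A\tau\ell$. Hence $Z$ is covered by $C\tau^{1-d}$ balls of radius $\tau\ell$, and \eqref{e:nu} gives $\nu(Z)\le C\tau\ell^d$. Fix $\tau$ so that this is at most $\ell^d/2$. Then
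\[
\int\Delta\,d\nu\ge\tau\delta\,\nu(B_P\setminus Z)\ge\tau\delta\ell^d/2.\qedhere
\]
\end{proof}

\subsection{Holes lower the energy}
Let $n_k$ be the number of cubes in $\cD_k$ that have a hole.

\begin{lem}\label{l:holes}
If $\eta$ is small enough in terms of $n$, then for $1\le k\le N$,
\[
I_{k-1}(\mu_k)-I_k(\mu_k)\le CH_k-C^{-1}n_k\ell_k^d.
\]
\end{lem}

\begin{proof}
Let $Q\in\cD_k$ have a hole, and let $L$ be a plane that witnesses this. The projection of $x_Q$ onto $L$ is within $\eta\ell_k$ of $Q_0$. By continuity there is $y\in L\cap\frac A2B_Q$ with $\dist(y,Q_0)=\ell_k$. Write $L^y=L$. Since $L$ fits $Q$,
\begin{equation}\label{e:Ly}
\dist(z,L^y)\le\eta\ell_k\qquad\text{for all }z\in Q_0\cap B(y,2\ell_{k-1}).
\end{equation}
Choose one such point for each cube with a hole, and let $Y$ be a maximal $3\ell_{k-1}$-separated subset of the chosen points. Then $n_k\lesssim\#Y$.

We place a test mass at each point of $Y$. Set
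\[
\mu=\mu_k+a\ell_k^d\sum_{y\in Y}\delta_y,\qquad a=\rho^d\min_{|w|\le1/2}K(w).
\]
For $y\in Y$ we have $G_k\mu_k(y)=0$. On the other hand, $B(y,3\ell_k)$ contains $B_P$ for some $P\in\cD_k$, so $G_{k-1}\mu_k(y)\ge a$ by Lemma \ref{l:measures}(1). Therefore
\begin{equation}\label{e:gain}
I_k(\mu)\le I_k(\mu_k)+a^2\ell_k^d\,\#Y,\qquad I_{k-1}(\mu)\ge I_{k-1}(\mu_k)+2a^2\ell_k^d\,\#Y.
\end{equation}

Now apply Lemma \ref{l:mono} to $\mu$, choosing the projections as follows. If an atom $z$ is within $\ell_{k-1}$ of some $y\in Y$, let $\Pi_z$ project onto the direction of $L^y$. By \eqref{e:Ly} and the separation of $Y$, all atoms within $\ell_{k-1}$ of $z$ are within $\eta\ell_k$ of $L^y$. By Lemma \ref{l:measures}(2), such $z$ contribute at most $C\eta^2\ell_k^d\,\#Y$ to the right side of \eqref{e:mono}.

Any other atom $z$ lies in a cube $Q\in\cD_k$, and we let $\Pi_z$ project onto the direction of $L_Q$. Each atom $z'$ within $\ell_{k-1}$ of $z$ lies in $Q_0\cap AB_Q$, so $|\Pi_z^\perp(z-z')|\le h_k(z)+h_k(z')$. By Lemma \ref{l:measures}(2) again, such $z$ contribute at most $CH_k$. Together with \eqref{e:gain}, this gives
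\[
I_{k-1}(\mu_k)-I_k(\mu_k)\le CH_k-(a^2-C\eta^2)\,\ell_k^d\,\#Y.
\]
Take $\eta$ so small that $C\eta^2\le a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pack}]
By \eqref{e:T} and Lemmas \ref{l:holes} and \ref{l:height},
\[
T+C^{-1}\sum_{k=1}^Nn_k\ell_k^d\le C\eta^2T+C_\eta J.
\]
Fix $\eta=\eta(n)$ so small that Lemma \ref{l:holes} applies and $C\eta^2\le\frac12$. As $T$ is finite, we get $T+\sum_{k=1}^Nn_k\ell_k^d\le C_\eta J$. Lemma \ref{l:measures}(1) also gives $\ell_N^d\,\#\cD_N\lesssim|S_N|\le T$. Letting $N\to\infty$ bounds both $\cH^d(Q_0)$ and the sum over the cubes with a hole.

If no plane fits $Q$, then $L_Q$ does not, and \eqref{e:Linf} with $\eta/2$ in place of $\eta$ shows that $1\le C_\eta\gamma_Q$. Lemma \ref{l:planes} bounds the sum over these cubes.
\end{proof}

The value of $\eta$ is now fixed, and we return to our usual convention on constants.

\section{Proof of Theorem \ref{t:A}}

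Scale so that $Q_0=Q_0^F$ has generation $0$. We apply Sections \ref{s:prelim} and \ref{s:pack} to the set $F$, in case (AS). Thus $\cD$ and $\Bad$ consist of cubes of $F$, and $J=\ell_0^d+\check{\mathbf S}_F(Q_0)$. Lower regularity gives $c(c_0\ell_0)^d\le\diam(Q_0)^d$, so it is enough to prove that $\mathbf S_E(Q_0^E)\lesssim J$. In this section, $L_P$ and $\gamma_P$ come from Lemma \ref{l:planes} with $\Lambda=AC_0$.

\begin{lem}\label{l:porous}
For $Z\subseteq\R^n$, let
\[
\cN(Z)=\{R\in\cD:\ell(R)/\Lambda\le\dist(x_R,Z)\le\Lambda\ell(R)\}.
\]
Then $\sum_{R\in\cN(Z)}\ell(R)^d\lesssim J$.
\end{lem}

\begin{proof}
For $R\in\cN(Z)$, the set $F\cap\frac1{2\Lambda}B_R$ lies in $Q_0$ and has $\cH^d$-measure $\gtrsim\ell(R)^d$. Its points are at distance $\sim\ell(R)$ from $Z$, so these sets have bounded overlap. The sum is thus $\lesssim\cH^d(Q_0)$, and Theorem \ref{t:pack} applies.
\end{proof}

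Let $\cW=\{B_R:R\in\Bad\cup\cN(E)\}$, and define $w$ as in Lemma \ref{l:sum}. By Lemmas \ref{l:planes}, \ref{l:sum} and \ref{l:porous} and Theorem \ref{t:pack},
\begin{equation}\label{e:gw}
\sum_{P\in\cD}(\gamma_P+w(P))^2\ell(P)^d\lesssim J.
\end{equation}
We shall bound the $\beta$-numbers of $E$ by $\gamma_P+w(P)$, using good covers centred on a plane.

\begin{lem}\label{l:goodcover}
Let $B$ be a ball of radius $r$ centred on $E$, and let $D$ be a disc of radius at least $r/2$. Let $B_i=B(y_i,r_i)$ be finitely many disjoint balls centred on $D$. Suppose that each $B_i$ meets $E\cap B$ and that the balls $5B_i$ cover $D\cup(E\cap B)$. Then $\{6B_i\}$ is a good cover of $E\cap B$, and
\[
\beta_E^{d,p}(B)^p\le\sum_i(6r_i/r)^{d+p}.
\]
\end{lem}

\begin{proof}
Let $x\in E\cap B$ and $0<s<r$. Say that $i$ \emph{counts} if $6B_i$ meets $E\cap B\cap B(x,s)$. If $i$ counts and $6r_i\le s$, then $B_i\subseteq B(x,3s)$. As the $B_i$ are $1$-packed, the sum of $(6r_i)^d$ over such $i$ is at most $(18s)^d\le c_2s^d$.

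For the lower bound in \eqref{e:good}, pick $i_0$ with $x\in5B_{i_0}$. This index counts, so we are done if $6r_{i_0}\ge s/20$. Otherwise $D'=D\cap B(y_{i_0},s/20)$ lies in $B(x,s/10)$ and contains a disc of radius $s/40$. Every $i$ for which $5B_i$ meets $D'$ counts: if $r_i\ge s/10$ then $x\in6B_i$, and if $r_i<s/10$ then $B_i\subseteq B(x,s)$. These balls $5B_i$ cover $D'$, so their sum $\sum(5r_i)^d$ is at least $(s/40)^d\ge c_1s^d$.

Finally, $6B_i$ contains a point at distance more than $tr$ from the plane of $D$ only if $t<6r_i/r$. Integrating in $t$ gives the bound for $\beta_E^{d,p}(B)$.
\end{proof}

\begin{lem}\label{l:local}
Let $P\in\cD$, and let $B$ be a ball centred on $E\cap P$ with radius $r=C_0\ell(P)\le\ell_0$. If $F\cap B\subseteq Q_0$, then $\beta_E^{d,p}(B)\lesssim\gamma_P+w(P)$.
\end{lem}

\begin{proof}
Let $L=L_P$ and let $o$ be the projection of $x_B$ onto $L$. If $|o-x_B|>r/2$, then $\gamma_P\gtrsim1$ by \eqref{e:Linf} with $\frac14$ in place of $\eta$. Since $\beta_E^{d,p}\le1$, we may assume that $|o-x_B|\le r/2$, and also that $w(P)<1$. Then $D=L\cap B$ is a disc of radius at least $r/2$. For $x\in B$ and $0\le\theta\le1$, convexity shows that the point $x^\theta=(1-\theta)x+\theta o$ satisfies
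\begin{equation}\label{e:convex}
B(x^\theta,\theta r/2)\subseteq B,\qquad|x^\theta-x|\le3\theta r/2.
\end{equation}
If $\theta=\min(1,2\dist(x,L)/r)$, the projection of $x^\theta$ onto $L$ therefore lies in $D$. Hence
\begin{equation}\label{e:DL}
\dist(x,D)\le4\dist(x,L)\qquad\text{for }x\in B.
\end{equation}

Let $0<\e<r$, and consider all balls of the following two types:
\begin{enumerate}
\item[(I)] $B(y,\max\{\e,|x-y|\})$, where $x\in E\cap B$ and $y$ is the point of $D$ nearest to $x$;
\item[(II)] $B(y,\max\{\e,2\dist(y,E\cap B)\})$, where $y\in D$.
\end{enumerate}
They cover $D\cup(E\cap B)$, each meets $E\cap B$, and their radii lie in $[\e,2r]$. The $5r$-covering theorem selects from them balls $B_i=B(y_i,r_i)$ as in Lemma \ref{l:goodcover}. We must estimate $\sum_i(r_i/r)^{d+p}$. The balls with $r_i=\e$ contribute at most $2^d(\e/r)^p$.

Suppose that $r_i>\e$. Take $j\ge0$ with
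\[
100\ell_j\le r_i<100\ell_{j-1}=A\ell_j/10,
\]
and let $R\in\cD_j$ contain a point of $E\cap B\cap B_i$. Then $B_i\subseteq\frac A2B_R$. There are two cases.

\medskip\noindent\textbf{Case 1: $L$ does not fit $R$.} There is $z_i\in Q_0\cap AB_R$ with $\dist(z_i,L)>\eta\ell_j$. The ball $B_i'=B(z_i,\eta\ell_j/2)$ lies in $\Lambda B_P$, because $\ell_j\le r/50$. It satisfies
\[
r_{B_i'}\sim r_i,\qquad|z_i-y_i|\lesssim r_i,\qquad\dist(B_i',L)\gtrsim r_i.
\]
By the first two relations, $B_i'\subseteq V$ implies $B_i\subseteq CV$, so the $B_i'$ are $C$-packed. By the third and \eqref{e:Lp}, the indices in Case 1 contribute $\lesssim\gamma_P^p$.

\medskip\noindent\textbf{Case 2: $L$ fits $R$.} If $B_i$ were of type (I), then by \eqref{e:DL} its defining point $x\in Q_0\cap AB_R$ would satisfy $\dist(x,L)\ge r_i/4>\eta\ell_j$. So $B_i$ is of type (II), and $\dist(y_i,E\cap B)=r_i/2$. Let $y=y_i^\theta\in L$ with $\theta=r_i/(8r)$. By \eqref{e:convex}, the ball $B(y,r_i/16)$ lies in $B\cap\frac14B_i$, and so it misses $E$.

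If $R$ is not bad, then $\dist(y,Q_0)\le\ell_j$, so some $R'\in\cD_j$ has $|x_{R'}-y|\le2\ell_j$. It follows that $4\ell_j\le\dist(x_{R'},E)\le r_i$, and hence $R'\in\cN(E)$. Whether or not $R$ is bad, we have found a ball of $\cW$ with radius $\ell_j\sim r_i$ inside $2B_i\subseteq\Lambda B_P$. As the $B_i$ are disjoint, each ball of $\cW$ arises from boundedly many $i$. So the indices in Case 2 contribute $\lesssim w(P)^p$.

\medskip
We have shown that $\beta_E^{d,p}(B)^p\lesssim\gamma_P^p+w(P)^p+(\e/r)^p$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Given a cube $Q\subseteq Q_0^E$ of $\cD^E$, let $P\in\cD$ be the cube of the same generation that contains $x_Q$. Each $P$ arises from boundedly many $Q$. Only boundedly many $Q$ have $C_0\ell(Q)>\ell_0$. If $C_0B_Q$ meets $F\setminus Q_0$, then $P\in\cN(F\setminus Q_0)$, because $F\cap c_0B_P\subseteq Q_0$. By Lemma \ref{l:porous} and the bound $\beta_E^{d,p}\le1$, these two kinds of cubes contribute $\lesssim J$ to $\mathbf S_E(Q_0^E)$. For all the others, apply Lemma \ref{l:local} with $B=C_0B_Q$ and use \eqref{e:gw}.
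\end{proof}

\section{Proof of Theorem \ref{t:B}}

Scale and translate so that $Q_0=Q_0^E$ has generation $0$ and centre $0$. We now apply Sections \ref{s:prelim} and \ref{s:pack} to $E$, in case (H). Thus $J=\ell_0^d+\mathbf S_E(Q_0)$, which is at most a multiple (depending on $\lambda$) of the right side of \eqref{e:B}.

\subsection{The set \texorpdfstring{$F$}{F} and its lower regularity}
Let $L_*=\R^d\times\{0\}$. For $k\in\Z$, let
\[
\Gamma_k=\R^d\times\tfrac{\ell_k}n\Z^{n-d}.
\]
These are unions of parallel planes, and $L_*\subseteq\Gamma_k\subseteq\Gamma_{k+1}$. For $Q\in\cD_k$, choose a disc $D_Q\subseteq\Gamma_k$ of radius $A\ell_k$ whose centre is within $\ell_k$ of $x_Q$. Define
\[
F=\overline{Q_0}\cup L_*\cup\bigcup_{Q\in\Bad}D_Q.
\]
Each generation is finite, so the discs accumulate only on $\overline{Q_0}$ and $F$ is closed.

\begin{lem}\label{l:reg}
The set $F$ is $(200^{-d},d)$-lower content regular.
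\end{lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{e:reg}
\cH^d_\infty(F\cap B(x,r))\ge(r/100)^d\qquad\text{for }x\in\overline{Q_0},\ r>0.
\end{equation}
Indeed, there is nothing to prove at points of $L_*$. If $x\in D_Q$ with $Q$ bad, then $D_Q\cap B(x,r)$ contains a disc of radius $r/4$ when $r\le4A\ell(Q)$, and $B(x,r)\supseteq B(x_Q,r/2)$ otherwise.

Let $x\in\overline{Q_0}$. If $r\ge100\ell_0$, then $L_*\cap B(x,r)$ contains a disc of radius $r/2$. Otherwise take $k\ge1$ with $100\ell_k\le r<100\ell_{k-1}=A\ell_k/10$, and $Q\in\cD_k$ with $x\in B_Q$. If $Q$ is bad, then $D_Q\cap B(x,r)$ contains a disc of radius $r/2$.

Suppose that $Q$ is not bad, and let $L$ fit $Q$. Let $D\subseteq L$ be the disc of radius $r/2$ centred at the projection of $x_Q$. Write $\Omega_j=\{y:\dist(y,Q_0)\le2\ell_j\}$. Since $Q$ has no hole, $D\subseteq\Omega_k$. We shall push $D$ towards $Q_0$, one generation at a time.

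For $j>k$, choose continuous functions $\theta_R\ge0$, $R\in\cD_j$, supported in $B(x_R,3\ell_{j-1})$, whose sum is at most $1$ everywhere and equal to $1$ on $\Omega_{j-1}$. Set
\[
\sigma_j(y)=y+\sum_{R\in\cD_j}\theta_R(y)(x_R-y).
\]
Then $|\sigma_j(y)-y|\le3\ell_{j-1}$. Hence $\sigma_j\circ\dots\circ\sigma_{k+1}$ converges uniformly to a continuous map $f$ with $|f(y)-y|\le4\ell_k$.

Let $y\in\Omega_{j-1}$, and pick $R\in\cD_j$ with $\theta_R(y)>0$. The point $\sigma_j(y)$ is a convex combination of points of $Q_0\cap\frac A4B_R$. If $R$ is not bad, then $\sigma_j(y)$ is within $\eta\ell_j$ of a plane that fits $R$, and its projection onto that plane is within $\ell_j$ of $Q_0$. Thus $\sigma_j(y)\in\Omega_j$. If $R$ is bad, then all later images of $y$ stay in $B(x_R,7\ell_{j-1})$.

So each point of $f(D)$ lies in $\overline{Q_0}$ or in a ball $7\rho^{-1}B_R$, where $R$ is bad and of generation greater than $k$. Let $\cF$ consist of those balls of this form that meet $f(D)$. Both $f(D)$ and the balls of $\cF$ lie in $B(x,r/2+20\ell_k)\subseteq B(x,r)$.

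Let $\{U_i\}$ be any cover of $F\cap B(x,r)$. Each ball $7\rho^{-1}B_R\in\cF$ contains a subdisc of $D_R$ of half its radius, so Lemma \ref{l:cover} applies with $a=2^{-d}$. Let $\pi$ be the orthogonal projection onto $L$. Then $\pi(f(D))$ contains the disc of radius $r/4$ concentric with $D$: for $u$ in that disc, the map $y\mapsto u+y-\pi(f(y))$ sends $D$ into itself, and has a fixed point by Brouwer's theorem. Since $f(D)$ is covered by the $U_i$ and the balls of $\cF$, projecting onto $L$ gives
\[
(r/4)^d\le\sum_i\diam(U_i)^d+\cC(\cF)\le(1+3^d+20^d)\sum_i\diam(U_i)^d.
\]
As $1+3^d+20^d\le24^d$, this proves \eqref{e:reg}.
\end{proof}

By \eqref{e:consts}, $F$ is therefore $(c_1,d)$-lower content regular.

\subsection{Proof of \texorpdfstring{\eqref{e:B}}{the estimate}}
Let $\cD^F$ be any system of cubes for $F$. Since $\ell(Q_0^F)\le\ell_{-1}$ and $\check\beta_F^{d,p}\lesssim1$, it is enough to prove
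\begin{equation}\label{e:goal}
\sum_{k\ge0}\sum_{P\in\cD_k^F}\check\beta_F^{d,p}(C_0B_P)^2\ell_k^d\lesssim J.
\end{equation}
Let $P\in\cD^F_k$ with $k\ge0$, and write $B=C_0B_P$ and $r=C_0\ell_k$.

Suppose first that $\dist(B,Q_0)>2n(A+1)r$. Every disc $D_Q$ that meets $B$ then has $\ell(Q)>2nr$. So $F\cap B\subseteq\Gamma_j$ for some $j\in\Z$ with $\ell_j/n>2r$. The ball $B$ meets only one plane of $\Gamma_j$, and hence $\check\beta_F^{d,p}(B)=0$.

For every other $P$ there is $Q\in\cD_k$ with $2B\subseteq\Lambda B_Q$, where $\Lambda=\Lambda(n,C_0)$, and each $Q$ arises from boundedly many $P$. Take $L_Q$ and $\gamma_Q$ from Lemma \ref{l:planes} with this $\Lambda$.

We also need a Whitney cover of the part of $F$ that was added. Apply the $5r$-covering theorem to the balls $B(z,\dist(z,Q_0)/10)$, where $z\in F$ and $0<\dist(z,Q_0)\le\Lambda\ell_0$. Let $\cW$ consist of the selected balls dilated by $5$. Then
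\begin{equation}\label{e:whitney}
r_W\le\dist(z,Q_0)\le3r_W\qquad\text{for }z\in W\in\cW.
\end{equation}
The balls $\frac15W$ are disjoint, miss $\overline{Q_0}$ and lie in $B(0,3\Lambda\ell_0)$. By Lemma \ref{l:reg} and Theorem \ref{t:pack},
\begin{equation}\label{e:W}
\sum_{W\in\cW}r_W^d\lesssim\cH^d\big(B(0,3\Lambda\ell_0)\cap F\setminus\overline{Q_0}\big)\lesssim\ell_0^d+\sum_{R\in\Bad}\ell(R)^d\lesssim J.
\end{equation}

Now let $0<t<r$, and let $z$ belong to $F_t=\{z\in F\cap B:\dist(z,L_Q)>t\}$. If $\dist(z,Q_0)<t/4$, then $z$ lies in a ball of radius $t/4$ centred on $Q_0$. This ball is contained in $2B$ and belongs to $\cF_{t/2}(Q,L_Q)$. Otherwise $t/4\le\dist(z,Q_0)\le\Lambda\ell_k$. In that case \eqref{e:whitney} shows that $z$ lies in some $W\in\cW$ with $r_W\ge t/12$ and $W\subseteq3\Lambda B_Q$. By \eqref{e:C},
\[
\cH^d_\infty(F_t)\le2^d\,\cC(\cF_{t/2}(Q,L_Q))+\sum_{\substack{W\in\cW,\ W\subseteq3\Lambda B_Q\\ r_W\ge t/12}}(2r_W)^d.
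\]
Multiply by $r^{-d-p}t^{p-1}$ and integrate over $0<t<r$. Since also $\check\beta_F^{d,p}\lesssim1$, we obtain
\[
\check\beta_F^{d,p}(B)\lesssim\gamma_Q+w(Q),
\]
with $w$ as in Lemma \ref{l:sum}. Lemmas \ref{l:planes} and \ref{l:sum} and the bound \eqref{e:W} now give \eqref{e:goal}. This completes the proof of Theorem \ref{t:B}.\qed

\end{document}
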